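\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,stmaryrd}
\usepackage[all]{xy}

\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\BB}{\mathbf B}
\newcommand{\SC}{\mathcal{SC}}
\newcommand{\CD}{\mathcal{CD}}
\newcommand{\cl}{\mathfrak c}
\newcommand{\op}{\mathfrak o}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ov}{\overline}
\newcommand{\hq}{\mathbin{\!\sslash\!}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
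\newtheorem{coro}[thm]{Corollary}

\begin{document}

\title[Recognition of Compactly Supported Sections]{Relative Loop Spaces and Recognition of Compactly Supported Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a factorization algebra of spaces on a locally compact Hausdorff space consists of the compactly supported sections of a sheaf exactly when it satisfies a Mayer--Vietoris condition. On a conically smooth stratified space this classifies the grouplike constructible algebras and gives the group completion of all the others. The recognition principle for the Swiss-cheese operad $\SC_n$ follows for every $n\geqslant 1$. We also determine which algebras satisfy the recognition principle conjectured by Idrissi in higher codimension.
\end{abstract}

\maketitle

\section{Introduction}

A relative loop in a pair $(Y,Z)$ is a compactly supported section, over the half-line, of a sheaf whose stalk is $Z$ at the end point and $Y$ elsewhere. In this paper we recognize compactly supported sections by their algebraic structure, over an arbitrary locally compact Hausdorff space. Relative $n$-fold loop spaces are the case of a half-space.

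The subject begins with Stasheff \cite{Sta}, Boardman and Vogt \cite{BV} and May \cite{May}, whose work identifies $n$-fold loop spaces with grouplike algebras over the little $n$-discs. Hoefel, Livernet and Stasheff \cite{HLS} treated the half-line. They showed that an $A_\infty$-action of a grouplike $X$ on $P$ is equivalent to the action of loops on relative loops for the pair $(CP\hq X,P\hq X)$. The grouplike hypothesis appears in their proof rather than in the statement, and it is needed: for $X=P=\mathbb N$ the relative loop space is $\mathbb Z$. They announced an extension to Voronov's Swiss-cheese operad $\SC_n$ \cite{Vor}. Vieira \cite{Vie} proved this extension for connected algebras, and for grouplike algebras when $n\geqslant3$, by a method that does not reach the grouplike case $n=2$. Idrissi \cite{Idr} conjectured an analogue for discs constrained by a subspace $\R^m\subset\R^n$.

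A second line of work runs from Segal \cite{Seg} and McDuff \cite{McD} to the nonabelian Poincar\'e duality of Salvatore \cite{Sal} and Lurie \cite[\S5.5.6]{HA}, who compares it with Verdier duality. Matsuoka \cite{Mat} obtained a Verdier type equivalence for complete locally constant algebras. On manifolds, Ayala and Francis \cite{AF15} give a parametrized form of May's theorem. Ayala, Francis and Tanaka \cite{AFT2} extended nonabelian Poincar\'e duality to stratified spaces. Their theorem starts from a sheaf and produces an algebra, and they suggested regarding connective sheaves as the stratified substitute for grouplike algebras \cite[Remark 4.13]{AFT0}.

Our main result, Theorem \ref{thm:main}, goes from algebras to sheaves and assumes no stratification, local constancy or bound on dimension. It says that a factorization algebra $A$ has the form $\Gamma_c(-;F)$ if and only if
\[
A(U\cap V)\longrightarrow A(U)\times_{A(U\cup V)}A(V)
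\]
is an equivalence for all open $U$ and $V$. The sheaf $F$ can then be chosen connective, in a unique way, and this correspondence is part of an equivalence of $\infty$-categories. The proof uses a bar construction $BA$ and a category of cuts. The idea of forgetting what lies away from a closed set comes from \cite{Seg,McD,AF21}, and that of resolving by cuts from \cite{Seg,GRW}.

In section \ref{sec:strat} we show that on a conically smooth stratified space the condition above just says that certain monoids of components are groups. Theorem \ref{thm:strat} then identifies grouplike constructible algebras with pointed constructible sheaves whose stalks along each $k$-dimensional stratum are $k$-connective. It also describes the group completion of every constructible algebra by a formula extending $P\hq X$. We do not identify the group completion of a general non-constructible algebra.

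In section \ref{sec:swiss} we deduce the Swiss-cheese recognition principle for all $n$. For this case alone, the additivity theorem of Carmona and \v Svraka \cite{CS} suggests another route. We also classify the grouplike algebras over Idrissi's operad and find exactly which of them come from pairs of spaces. Not all do, however highly connected they are.

\subsection{Conventions and Notation}
We work in the $\infty$-category $\cS$ of spaces \cite{HTT}. Limits, colimits, fibers and lifts are homotopical, and \emph{surjective} means surjective on $\pi_0$. A pointed space is \emph{$k$-connective} if $\pi_i$ is trivial for $i<k$. The classifying space of $\mathcal C$ is $|\mathcal C|$. For an open set $V$ we put $\partial V=\ov V\sm V$, and $V\Subset U$ means that $\ov V$ is compact and contained in $U$.

Besides Quillen's Theorem A \cite[4.1.3.1]{HTT}, we use three standard facts.
\begin{enumerate}[(a)]
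\item (Descent, \cite[6.1.3.9]{HTT}.) If all naturality squares of a map of diagrams of spaces are cartesian, each of its components is a base change of the map of colimits.
\item (Quillen's Theorem B.) If $\cE\to\cR$ is a functor and $z\mapsto|\cE\times_\cR\cR_{/z}|$ inverts all morphisms, these spaces are the fibers of $|\cE|\to|\cR|$.
\item Let $p:E\to Y$ be surjective and $q:Y\to Y'$ a map. If the fibers of $p$ and $qp$ through each point of $E$ agree, then $q$ is an inclusion of components. This follows from the long exact sequence.
\end{enumerate}

\section{Recognition of Compactly Supported Sections}\label{sec:recog}

In this section $M$ is a locally compact Hausdorff space. We define algebras on $M$, attach a presheaf to each of them, and show that this presheaf is a sheaf under the Mayer--Vietoris condition.

\subsection{Algebras and sheaves}
Let $\cD$ be the category whose objects are the open subsets of $M$ and in which a morphism $U\to V$ is a clopen subset $U'\subseteq U$ contained in $V$. Composition is intersection. The morphism \emph{discards} $U\sm U'$, and it is an \emph{inclusion} if it discards nothing. The empty set is a zero object.

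\begin{defi}
An \emph{algebra} on $M$ is a functor $A:\cD\to\cS$ which takes directed unions to colimits, satisfies $A(\emptyset)\simeq\ast$, and for which the discarding maps give equivalences $A(U\sqcup V)\to A(U)\times A(V)$.
\end{defi}

The products are the maps $A(U)\times A(V)\simeq A(U\sqcup V)\to A(W)$. Thus we are writing multiplicative prefactorization algebras in the style of Segal's $\Gamma$-spaces.

\begin{defi}
Let $A$ be an algebra.
\begin{enumerate}[i)]
\item $A$ satisfies \emph{Mayer--Vietoris} if $A(U\cap V)\simeq A(U)\times_{A(U\cup V)}A(V)$ for all $U,V$.
\item $A$ \emph{has cuts} if, for all $U_0,U_1$, each point of $A(U_0\cup U_1)$ lifts to $A(W_0\sqcup W_1)$ for some disjoint open sets $W_i\subseteq U_i$.
\item $A$ is a \emph{factorization algebra} if it satisfies Weiss descent: whenever each finite subset of $U$ lies in a member of an open cover of $U$, the space $A(U)$ is the colimit of $A$ over the finite intersections of the members.
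\end{enumerate}
\end{defi}

\begin{lem}\label{lem:cut}
A factorization algebra has cuts. If $A$ has cuts, $c\in A(W)$, and $N$ is an open neighborhood of a compact set $K\subseteq M$, then $c$ lifts to $A(W\sm\partial V)$ for some open $V$ with $K\subseteq V\Subset N$.
\end{lem}
\begin{proof}
A point of $A(U_0\cup U_1)$ comes from some $W\Subset U_0\cup U_1$. Choose $f:\ov W\to[0,1]$ equal to $0$ off $U_1$ and to $1$ off $U_0$. The sets $W\sm f^{-1}(t)$, $0<t<1$, form a Weiss cover, so the point lifts to one of them. This is a cut.

For the second claim take $K\subseteq N_1\Subset N_2\Subset N$. Lift $c$ to $A(W_0\sqcup W_1)$ with $W_0\subseteq W\cap N_2$ and $W_1\subseteq W\sm\ov N_1$, and put $V=N_1\cup W_0$.
\end{proof}

\emph{Until subsection \ref{sub:main} we assume that $M$ is compact.} A \emph{presheaf} will be a contravariant functor on the closed subsets of $M$. By \cite[7.3.4.9]{HTT}, a sheaf is the same as a presheaf $F$ which takes codirected intersections to colimits and satisfies $F(\emptyset)\simeq\ast$ and
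\begin{equation}\label{eq:sheaf}
F(K_1\cup K_2)\simeq F(K_1)\times_{F(K_1\cap K_2)}F(K_2).
\end{equation}

For $U$ open, let $T_U(K)$ be the set of traces $U'\cap K$ of clopen subsets $U'\subseteq U$, pointed by $\emptyset$. This is a pointed presheaf, and a morphism $U':U\to V$ induces $T_V\to T_U$ by $C\mapsto C\cap U'$. For a pointed presheaf $F$ we define a functor $\Gamma_cF$ on $\cD$ by
\[
\Gamma_c(U;F)=\Map_\ast(T_U,F).
\]
The next lemma shows that for sheaves this has its usual meaning.

\begin{lem}\label{lem:gamma}
If $F$ is a pointed sheaf, then $\Gamma_c(U;F)\simeq\fib(F(M)\to F(M\sm U))$, naturally for inclusions. Moreover, $\Gamma_cF$ is an algebra satisfying Mayer--Vietoris.
\end{lem}
\begin{proof}
Let $T'\subseteq T$ be presheaves of sets. Suppose that for each $t\in T(K)$ there is a closed cover $K=K_1\cup K_2$ such that $t|_{K'}$ belongs to $T'$ exactly when $K'\subseteq K_1$ or $K'\subseteq K_2$. Writing $T$ as a colimit of representables, we see from (\ref{eq:sheaf}) that $\Map(T,F)\simeq\Map(T',F)$.

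Apply this first to $T^0_U\subseteq T_U$, where $T_U^0(K)=\{\emptyset,U\cap K\}$. For $t=U'\cap K$ the cover is given by $K\sm U'$ and $K\sm(U\sm U')$. Since $\Map_\ast(T_U^0,F)$ is the stated fiber, we obtain the formula, and hence the conditions on directed unions and on Mayer--Vietoris squares.

Apply it next to $T_U\vee T_V\subseteq T_U\times T_V=T_{U\sqcup V}$. For $t=(C,C')$ the cover is given by $K\sm C$ and $K\sm C'$. This proves the product condition.
\end{proof}

\begin{defi}
A pointed sheaf $F$ is \emph{soft} if $F(M)\to F(K)$ is surjective for every closed $K$. It is \emph{connective} if it is soft and $\Gamma_cF$ has cuts.
\end{defi}

\subsection{The bar construction}
For $K$ closed, let $\cD_K\subseteq\cD$ have all the objects, and those morphisms which discard no point of $K$.

\begin{defi}
The \emph{bar construction} of $A$ is the presheaf $BA(K)=\colim_{\cD_K}A$, pointed by $A(\emptyset)$.
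\end{defi}

We have $BA(\emptyset)\simeq\ast$ and $BA(M)\simeq A(M)$. The map $A(M)\to BA(K)$ is surjective, since every open set is included in $M$.

\begin{prop}\label{prop:adj}
For an algebra $A$ and a pointed presheaf $F$ there is a natural equivalence $\Map_\ast(BA,F)\simeq\Map(A,\Gamma_cF)$. The unit, followed by restriction to $T_U^0$, is the map from $A(U)$ to $\fib(A(M)\to BA(M\sm U))$ given by the morphisms $\emptyset\leftarrow U\to M$ of $\cD_{M\sm U}$.
\end{prop}
\begin{proof}
The functor $B$ is defined on all functors $\cD\to\cS$ and preserves colimits. For $h^U=\cD(U,-)$, the space $Bh^U(K)$ classifies the category of pairs $(V,U')$ with $U':U\to V$. The natural map $(U',U')\to(V,U')$ retracts this category onto a poset. Its elements are the clopen subsets of $U$, with $U'\to U''$ when $U''\subseteq U'$ and $U''\cap K=U'\cap K$. The clopen sets with a given trace are closed under intersection, so they form a contractible component. Hence $Bh^U\simeq T_U$, naturally in $U$, and the right adjoint of $B$ sends $F$ to $U\mapsto\Map(T_U,F)$.

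As $\emptyset$ is a zero object and $A(\emptyset)\simeq\ast$, passing to pointed maps replaces $\Map(T_U,F)$ by its fiber over $\Map(T_\emptyset,F)$, which is $\Gamma_c(U;F)$. By the Yoneda lemma, the description of the unit may be checked on the identity element of $h^U(U)$. There both maps give the inclusion $T_U^0\subseteq T_U$.
\end{proof}

Let $\cD_K^+\subseteq\cD_K$ consist of the morphisms whose discarded part has closure disjoint from $K$.

\begin{lem}\label{lem:cont}
Let $A$ be an algebra.
\begin{enumerate}[i)]
\item $BA(K)\simeq\colim_{\cD_K^+}A$, and $BA$ takes codirected intersections to colimits.
\item If $A$ inverts all inclusions $U\sm K\subseteq U$, then $BA(K)\simeq\ast$.
\end{enumerate}
\end{lem}
\begin{proof}
i) Let $\cP$ be the category of pairs $U_1\Subset U$. A morphism to $V_1\Subset V$ is a morphism $U':U\to V$ of $\cD_K$ with $U_1\cap U'\subseteq V_1$. The projection $t:\cP\to\cD_K$ is a cocartesian fibration with directed fibers. Let $\cP^+$ be its restriction to $\cD_K^+$. The projection $s$ to $U_1$ lands in $\cD_K^+$, because the closure of $U_1\sm U'$ lies in $U\sm U'$. Inclusion is a natural transformation $s\to t$. In the sequence
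\[
\colim_{\cP^+}As\longrightarrow\colim_{\cP}As\overset{s}{\longrightarrow}\colim_{\cD_K^+}A\longrightarrow\colim_{\cD_K}A
\]
each composite of two consecutive maps is an equivalence, since $A(U)\simeq\colim_{U_1\Subset U}A(U_1)$. By the two-out-of-six property all three maps are equivalences. If $K=\bigcap K_i$ is a codirected intersection, then $\cD^+_K=\bigcup\cD^+_{K_i}$ by compactness, which gives the second assertion.

ii) The natural transformations $U\leftarrow U\sm K\to\emptyset$ on $\cD_K$ show that the identity of $BA(K)$ is null.
\end{proof}

\subsection{The category of cuts}\label{sub:cuts}
Fix a closed set $K$, and let $\cN$ be the poset of its open neighborhoods. For a chain $V_\bullet=(V_0\subseteq\dots\subseteq V_p)$ in $\cN$ put
\[
\omega(V_\bullet)=V_p\sm\bigcup_i\partial V_i=V_0\sqcup(V_1\sm\ov V_0)\sqcup\dots\sqcup(V_p\sm\ov V_{p-1}).
\]
A simplicial operator $\theta:[q]\to[p]$ gives a morphism $\omega(V_\bullet)\to\omega(\theta^*V_\bullet)$ of $\cD_K^+$, namely the clopen set $\omega(V_\bullet)\cap V_{\theta(q)}$. We obtain a simplicial space
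\[
\cR_p=\coprod_{V_0\subseteq\dots\subseteq V_p}A(\omega(V_\bullet)).
\]
The product condition on $A$ makes it a Segal space. It is complete, being constant over each constant chain. So $\cR$ is an $\infty$-category, the \emph{category of cuts}. Its objects are pairs $(V,b)$ with $b\in A(V)$. An object of $\cR_{/(W,c)}$ lying over $V\subseteq W$ is a lift of $c$ to $A(W\sm\partial V)$.

\begin{lem}\label{lem:R}
For every algebra $A$, the map $|\cR|\to BA(K)$ is an equivalence.
\end{lem}
\begin{proof}
By Lemma \ref{lem:cont} it suffices to show that $\omega$ is cofinal in $\cD^+_K$. The comma category under $U$ is opposite to the category of simplices of a simplicial set, whose simplices are pairs $(V_\bullet,U')$ with $U':U\to\omega(V_\bullet)$ in $\cD^+_K$. This is the nerve of the poset of pairs $(V,U')$, with $V\in\cN$ and $U':U\to V$ in $\cD_K^+$, ordered by
\[
(V,U')\leqslant(W,U'')\quad\Longleftrightarrow\quad V\subseteq W\ \text{ and }\ U''\cap V=U'.
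\]
Indeed, if $U''\cap V$ is clopen in $U''$, then $U''$ avoids $\partial V$.

The poset contains $(M,U)$. Two elements $(V_1,U_1')$ and $(V_2,U_2')$ have the lower bound $(V,U')$, where $U'=U_1'\cap U_2'$ and $V=U'\cup\big((V_1\cap V_2)\sm\ov{U\sm U'}\big)$. So the poset is codirected, hence contractible.
\end{proof}

\emph{For the rest of this subsection, $A$ has cuts and satisfies Mayer--Vietoris.}

\begin{lem}\label{lem:filt}
Each slice $\cR_{/z}$ is cofiltered. A functor $I\to\cR_{/z}$ with $I$ cofiltered is initial whenever the open sets underlying its values form a neighborhood basis of $K$.
\end{lem}
\begin{proof}
Let $z=(W,c)$, and let $y,y'\in\cR_{/z}$ lie over $V\Subset V'$. The space of maps $y\to y'$ in $\cR_{/z}$ is a fiber of
\[
A(W\sm(\partial V\cup\partial V'))\longrightarrow A(W\sm\partial V)\times_{A(W)}A(W\sm\partial V').
\]
As $\partial V\cap\partial V'=\emptyset$, it is contractible by Mayer--Vietoris. By Lemma \ref{lem:cut} there are objects $y$ over arbitrarily small $V$. Hence every finite diagram in $\cR_{/z}$ has a cone.

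For the second claim we need $\colim_{i\in I^{\rm op}}\Map(y_i,y')\simeq\ast$ for each $y'$. This colimit is filtered and its terms are eventually contractible.
\end{proof}

It will be convenient to write $G(O)=BA(M\sm O)$ for $O$ open.

\begin{thm}\label{thm:key}
For disjoint open sets $O$ and $O'$, the following square is cartesian:
\[
\xymatrix@R=16pt{A(O\sqcup O')\ar[r]\ar[d]&A(M)\ar[d]\\ A(O')\ar[r]&G(O).}
\]
\end{thm}
\begin{proof}
Take $K=M\sm O$. Let $\cE$ be the category of arrows of $\cR$ whose target lies over $M$, so that $\cE_p=\coprod A(\omega(V_\bullet,M))$. The fibers of the target functor $\cE\to A(M)$ are slices of $\cR$, whence $|\cE|\simeq A(M)$. The source functor $\cE\to\cR$ is a right fibration.

Pulling back a right fibration along an initial functor does not change its classifying space. By Lemma \ref{lem:filt}, each morphism $z\to z'$ induces an initial functor $\cR_{/z}\to\cR_{/z'}$. So Theorem B applies, and the fiber of $|\cE|\to|\cR|$ over $z$ is $|\cE\times_\cR\cR_{/z}|$.

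Now consider the following square in $\cD_K$, natural in $V_\bullet$:
\[
\xymatrix@R=16pt{O'\sqcup(M\sm\ov V_p)\ar[r]\ar[d]&\omega(V_\bullet,M)\ar[d]\\ O'\ar[r]&\omega(V_\bullet).}
\]
The rows are inclusions and the columns discard $M\sm\ov V_p$. Applying $A$ gives a functor $\cN\times A(O')\to\cR$ and identifies $\coprod A(O'\sqcup(M\sm\ov V_p))$ with the pullback $\cE'$ of $\cE$ along it. For each $b\in A(O')$, the resulting functor $\cN\to\cR_{/(M,b)}$ is initial by Lemma \ref{lem:filt}. Comparing fibers over $b$, we find
\[
|\cE'|\simeq A(O')\times_{|\cR|}|\cE|.
\]
The inclusions into the span $O'\leftarrow O\sqcup O'\to M$ of $\cD_K$ identify this with the required statement. Indeed $|\cE'|\simeq\colim_{V}A(O'\sqcup(M\sm\ov V))\simeq A(O'\sqcup O)$, we have $|\cE|\simeq A(M)$, and $|\cR|\simeq G(O)$ by Lemma \ref{lem:R}.
\end{proof}

\begin{thm}\label{thm:sheaf}
The presheaf $BA$ is a sheaf.
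\end{thm}
\begin{proof}
In view of Lemma \ref{lem:cont}, we have to show that for all $O_1,O_2$ the map
\[
q:G(O_1\cap O_2)\longrightarrow Q:=G(O_1)\times_{G(O_1\cup O_2)}G(O_2)
\]
is an equivalence.

\smallskip\noindent{\sl First step: $q$ is an inclusion of components.}
For $a\in A(M)$ let $A_a(O)$ be the fiber of $A(M)\to G(O)$ through $a$. By fact (c), it suffices to show that $A_a$ is cartesian on the square formed by $O_1\cap O_2$, $O_1$, $O_2$ and $O_1\cup O_2$. The functor $A_a$ takes directed unions to colimits, so we may exhaust the $O_i$ by smaller sets. By two applications of Lemma \ref{lem:cut}, we may thus assume that $a$ lifts to $\tilde a\in A(Y)$, where $Y=M\sm(\partial O_1\cup\partial O_2)$.

For $O$ in the square, $Y\cap O$ is clopen in $Y$. The span $Y\sm O\leftarrow Y\cup O\to M$ lies in $\cD_{M\sm O}$ and is natural in $O$. Theorem \ref{thm:key} therefore identifies $A_a(O)$, naturally, with the fiber of
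\[
A(Y\cup O)\longrightarrow A(Y\sm O)
\]
through $\tilde a$. The sources form a cartesian square by Mayer--Vietoris, and the targets do by the product condition. So the fibers do too.

\smallskip\noindent{\sl Second step: $q$ is surjective.}
Put $K_i=M\sm O_i$ and $K=K_1\cap K_2$. Any cospan $U_1\to U\leftarrow U_2$ in $\cD_K$ gives a map $A(U_1)\times_{A(U)}A(U_2)\to Q$. These maps are compatible with morphisms of cospans whose components lie in $\cD_{K_1}$, $\cD_K$ and $\cD_{K_2}$. For a constant cospan the map factors through $q$.

A point of $Q$ lifts to $A(M)\times_{BA(K)}A(M)$, and then to a point $(a_1,a_2,\gamma)$ of $A(M)\times_{G(O)}A(M)$ for some $O\Subset M\sm K$. Enlarging $O$ by Lemma \ref{lem:cut}, we may assume that $a_1$ lifts to $A(V\sqcup O)$, where $V=M\sm\ov O\supseteq K$. By Theorem \ref{thm:key},
\[
A(V\sqcup O)\times_{G(O)}A(M)\simeq A(V\sqcup O)\times_{A(V)}A(V\sqcup O).
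\]
So our point comes from the cospan $V\sqcup O\to V\leftarrow V\sqcup O$, that is, from some $(b,c_1,c_2)\in A(V)\times A(O)\times A(O)$.

Choose disjoint open neighborhoods $N_i$ of the disjoint closed sets $K_i\sm V$. Lift $c_i$ to $A(W_i\sqcup W_i')$ with $W_i\subseteq O\cap N_i$ and $W_i'\subseteq O\sm K_i$. After discarding $W_i'$, our point comes from the cospan
\[
V\sqcup W_1\longrightarrow V\longleftarrow V\sqcup W_2 .
\]
Since $W_2$ avoids $K_1$ and $W_1$ avoids $K_2$, this cospan receives a morphism from the constant cospan at $V\sqcup W_1\sqcup W_2$. By the product condition, that morphism induces an equivalence on pullbacks. Hence the point lies in the image of $q$.
\end{proof}

\subsection{The recognition theorem}\label{sub:main}
Let $M$ be locally compact again, and let $M^+=M\cup\{\infty\}$ be its one-point compactification. Extension by the base point identifies pointed sheaves on $M$ with those on $M^+$ whose stalk at $\infty$ is trivial. The functor $U\mapsto U\cap M$ is right adjoint to the full inclusion $\cD(M)\subseteq\cD(M^+)$. It therefore identifies algebras on $M$ with the algebras on $M^+$ that invert all inclusions $U\cap M\subseteq U$.

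The functors $B$ and $\Gamma_c$ respect these subcategories, by Lemmas \ref{lem:cont} ii) and \ref{lem:gamma}. We use this to define $B$, $\Gamma_c$, softness and connectivity on $M$. Cuts, Mayer--Vietoris and Weiss descent hold on $M$ if and only if they hold on $M^+$.

\begin{thm}[Recognition Theorem of Compactly Supported Sections]\label{thm:main}
On any locally compact Hausdorff space, $\Gamma_c$ and $B$ are inverse equivalences between the $\infty$-category of connective pointed sheaves and that of algebras which have cuts and satisfy Mayer--Vietoris.

In particular, a factorization algebra is equivalent to $\Gamma_cF$ for some pointed sheaf $F$ if and only if it satisfies Mayer--Vietoris.
\end{thm}
\begin{proof}
We may assume that $M$ is compact. Let $A$ have cuts and satisfy Mayer--Vietoris. Then $BA$ is a soft sheaf by Theorem \ref{thm:sheaf}. The unit $A\to\Gamma_cBA$ is an equivalence by Theorem \ref{thm:key} with $O'=\emptyset$, Proposition \ref{prop:adj} and Lemma \ref{lem:gamma}. Hence $BA$ is connective.

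Now let $F$ be connective. By Lemma \ref{lem:gamma} the above applies to $\Gamma_cF$. So the counit $\varepsilon:F'=B\Gamma_cF\to F$ is a map of connective sheaves, and $\Gamma_c$ inverts it by the triangle identity. In particular $F'(M)\simeq F(M)$, and $\varepsilon$ is surjective on every closed set because $F$ is soft. By fact (c), it remains to compare the fibers of $F'(M)\to F'(M\sm O)$ and $F(M)\to F(M\sm O)$ through a point $a\in F'(M)$.

Both fibers take directed unions in $O$ to colimits. By Lemma \ref{lem:cut} we may thus assume that $a|_{\partial O}$ is joined to the base point by a path. Using this path and (\ref{eq:sheaf}) for the cover $M=\ov O\cup(M\sm O)$, we get
\[
\fib_a\big(F'(M)\to F'(M\sm O)\big)\simeq\fib_\ast\big(F'(\ov O)\to F'(\partial O)\big)\simeq\Gamma_c(O;F').
\]
The same holds for $F$, compatibly with $\varepsilon$. So the fibers agree and $\varepsilon$ is an equivalence. The last assertion follows from Lemmas \ref{lem:cut} and \ref{lem:gamma}.
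\end{proof}

\begin{obs}
Both halves of the definition of connectivity are needed. The constant sheaf $S^0$ on $\R$ has trivial $\Gamma_c$. The sheaf of sets of continuous real functions on a circle is soft, but interchanging two nowhere vanishing functions is an automorphism of its algebra that no map of sheaves induces.
\end{obs}

\section{Recognition on stratified spaces}\label{sec:strat}

In this section $M$ is a finite-dimensional conically smooth stratified space \cite{AFT1}. It has a basis of \emph{basics} $D\cong\R^k\times C(L)$, where $C(L)$ is the open cone on a compact stratified space $L$. We call $\R^k$ the \emph{core} of $D$. Let $d(x)$ be the dimension of the stratum through $x$, and put $M_j=d^{-1}(j)$. The sets $\bigcup_{i\leqslant j}M_i$ are closed.

\subsection{Constructible algebras and sheaves}
A \emph{multidisk} is a finite disjoint union of basics.

\begin{defi}
A \emph{constructible algebra} is a functor on the full subcategory of multidisks in $\cD$ which takes disjoint unions to products and inverts the inclusions between isomorphic basics. It is \emph{grouplike} if, for each basic $D\cong\R^k\times C(L)$ with $k\geqslant1$, juxtaposition along the first coordinate makes $\pi_0A(D)$ a group.
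\end{defi}

These are the locally constant algebras in $(\cS,\times)$ over the discrete operad of basics in $M$. Indeed, such an algebra is a Segal functor on finite lists of basics \cite[2.4.2.5]{HA}, and it is right Kan extended from the pairwise disjoint lists.

Let $\E_M$ be the $\infty$-operad whose colors are embeddings of basics in $M$ and whose operations are embeddings over $M$ up to isotopy. We rely on three known results.
\begin{enumerate}[(R1)]
\item The $\infty$-category $\mathcal{D}\mathrm{isk}_{/M}$ of multidisks embedded in $M$ is the localization of the poset of multidisks at the isotopy equivalences. For any basis of $M$ by basics, restriction identifies $\E_M$-algebras with the constructible algebras defined on that basis. These are the two localization theorems stated in \cite[\S1.2]{KSW}, which complete and extend \cite[\S2]{AFT2}.
\item For a multidisk $D=\bigsqcup D_i$, let $\Conf_D(U)$ be the space of tuples of distinct points of $U$ with the local types $D_i$. Evaluation at the centers, from the space of embeddings $D\to U$ to $\Conf_D(U)$, has fiber $\prod{\rm Aut}(D_i)$. This is compatible with open inclusions and with forgetting components \cite[\S4.3]{AFT1}, \cite[\S2]{AFT2}.
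\item Constructible sheaves, those which are locally constant on each stratum, are the functors on the exit-path category of $M$ \cite[A.9.3]{HA}. In particular their sections are invariant under stratified homotopy equivalences, and stalks detect equivalences.
\end{enumerate}

We extend a constructible algebra to $\cD$ by left Kan extension and keep the name $A$. Morphisms that discard nothing are cofinal in the comma categories. So $A(U)=\colim_{D\subseteq U}A(D)$, over the multidisks in $U$, which is the factorization homology $\int_UA$.

Say that $V$ can be \emph{pushed into} $U\subseteq V$ if there is a homotopy $h_t:V\to V$ of stratum-preserving injections with $h_0={\rm id}$, $h_t(U)\subseteq U$ and $h_1(V)\subseteq U$. The following lemma is standard.

\begin{lem}\label{lem:ext}
The extension $A$ is a factorization algebra, and $A(U)\simeq A(V)$ whenever $V$ can be pushed into $U$.
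\end{lem}
\begin{proof}
The poset of multidisks in $U\sqcup V$ is a product, which gives the product condition. By (R1), $A(U)$ is the colimit of a fixed functor on $\mathcal{D}\mathrm{isk}_{/M}$ weighted by the presheaf $D\mapsto\Map_{/M}(D,U)$. By (R2), the value of this presheaf at $D$ is a fiber of $\Conf_D(U)\to\Conf_D(M)$. A Weiss cover or a directed cover of $U$ induces an open cover of $\Conf_D(U)$, so descent follows from \cite[A.3.1]{HA}. A push induces homotopy equivalences of configuration spaces.
\end{proof}

Let $F$ be a pointed constructible sheaf, and let $x$ lie in the core of $D=\R^k\times C(L)$. By (R3), $F|_D$ is pulled back from $C(L)$, and
\begin{equation}\label{eq:costalk}
\Gamma_c(D;F)\simeq\fib\big(F(D)\to F(D\sm x)\big)\simeq\Omega^k\fib\big(F_x\to F(L)\big).
\end{equation}
Here $F(L)$ denotes the sections over a copy of the link. The middle term depends only on the germ of $F$ at $x$. Hence $\Gamma_cF$, restricted to multidisks, is a grouplike constructible algebra.

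\subsection{Walls and the Mayer--Vietoris condition}
A \emph{wall} in an open set $W$ is a continuous map $f:W\to[-1,1]$ together with a conically smooth isomorphism $f^{-1}(-1,1)\cong H\times(-1,1)$ over $(-1,1)$. For disjoint closed subsets $Z_0,Z_1$ of $W$, let $\square(W;Z_0,Z_1)$ be the square obtained by applying $A$ to the cover of $W$ by $W\sm Z_0$ and $W\sm Z_1$. Every Mayer--Vietoris square has this form.

\begin{lem}\label{lem:wall}
Let $A$ be grouplike. If $W$ has a wall with $f=-1$ on $Z_0$ and $f=1$ on $Z_1$, then $\square(W;Z_0,Z_1)$ is cartesian.
\end{lem}
\begin{proof}
By Lemma \ref{lem:ext}, the sets $\pi_0A(H\times I)$, for open intervals $I$, are identified with a single monoid. We claim that it is a group. Any element comes from a multidisk. Choose a point in the core of each component, at pairwise distinct values of $f$, and shrink the components to basics $D_i\times I_i$ around these points with the $I_i$ disjoint. The element is then a product of elements coming from the groups $\pi_0A(D_i\times I_i)$, which proves the claim.

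Let $U$ be one of the four open sets of the square, and put $U_{<t}=U\cap f^{-1}[-1,t)$. For $-1<s<t<1$, the inclusion gives an equivalence $A(U_{<s})\to A(U_{<t})$ by Lemma \ref{lem:ext}. By the claim, so does multiplication by any point of $A(H\times(s,t))$.

For a nonempty finite set $S\subset(-1,1)$ put $U_S=U\sm f^{-1}(S)$. Weiss descent gives $A(U)\simeq\colim_SA(U_S)$. For $U=W$ or $U=W\sm Z_1$, consider the map of diagrams
\[
A((U\sm Z_0)_S)\longrightarrow A(U_S).
\]
It only affects the factor of $A(U_S)$ lying to the left of $\min S$. Its naturality square for removing a point other than $\min S$ is therefore cartesian. The square for removing $\min S$ is cartesian by the previous paragraph. By descent,
\[
A((U\sm Z_0)_S)\simeq A(U_S)\times_{A(U)}A(U\sm Z_0).
\]
Consequently, the base change of
\[
A(W\sm(Z_0\cup Z_1))\longrightarrow A(W\sm Z_1)\times_{A(W)}A(W\sm Z_0)
\]
to $A((W\sm Z_1)_S)$ is the corresponding map for $W_S$. The latter is an equivalence by the product condition, as $Z_0$ and $Z_1$ lie in different factors. The spaces $A((W\sm Z_1)_S)$ jointly surject onto $A(W\sm Z_1)$, so we are done.
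\end{proof}

\begin{lem}\label{lem:exist}
Let $Z,Z_1$ be disjoint closed subsets of $W$, with $Z$ contained in a compact subset of the core of a basic. Then $W$ has a wall with $f=-1$ on $Z$ and $f=1$ on $Z_1$.
\end{lem}
\begin{proof}
Assume $Z\neq\emptyset$. Let $\pi:\R^k\times C(L)\to\mathbb H=\R^k\times[0,\infty)$ be the proper map given by the cone coordinate $r$. The set $O$ of those $y\in\mathbb H$ with $\pi^{-1}(y)\subseteq W\sm Z_1$ is open and contains $Z$. Put
\[
N=\big\{y\in O:\ 2\,{\rm dist}(y,Z)\leqslant\min(1,{\rm dist}(y,\mathbb H\sm O))\big\}.
\]
This is a bounded closed neighborhood of $Z$ in $O$. Its limit points outside $O$ lie in $\ov Z\sm Z$, which is disjoint from $W$. Hence $\pi^{-1}(N)$ is closed in $W$.

Choose a smooth $g:O\to[0,1]$ which is $0$ on $Z$, is $1$ off $N$, and is locally independent of $r$ near $r=0$. Let $H_0=g^{-1}(t)$ for a regular value $t\in(0,1)$. The gradient flow of $g$, with suitably rescaled time, gives a closed bicollar $H_0\times[-1,1]$ in $g^{-1}(0,1)$ which is a product with the $r$-axis near $r=0$. Its preimage under $\pi$ is a conically smooth bicollar of $H=\pi^{-1}(H_0)$. Let $f$ be the collar coordinate there, $-1$ on the rest of $\{g\pi<t\}$, and $1$ on the rest of $W$.
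\end{proof}

\begin{prop}\label{prop:MV}
A grouplike constructible algebra satisfies Mayer--Vietoris.
\end{prop}
\begin{proof}
We prove by descending induction on $j$ that $\square(W;Z_0,Z_1)$ is cartesian whenever $d\geqslant j$ on $Z_0$. For $j>\dim M$ the set $Z_0$ is empty and there is nothing to prove.

For the inductive step, note that $Z_0\cap M_j$ is closed in $W$. Our square is the directed colimit of its restrictions to the sets $W'\Subset W$. We may therefore assume that $Z_0\cap M_j$ is covered by compact sets $C_1,\dots,C_l$, each in the core of a basic, and argue by induction on $l$. The case $l=0$ is the hypothesis for $j+1$. For $l>0$ put $Z=Z_0\cap C_l$. Our square is the pasting of $\square(W;Z,Z_1)$ and $\square(W\sm Z;Z_0\sm Z,Z_1)$. The first is cartesian by Lemmas \ref{lem:wall} and \ref{lem:exist}, and the second by induction on $l$.
\end{proof}

\subsection{Homotopy orbit spaces}
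Now let $A$ be any constructible algebra. Let $x$ lie in the core of $D=\R^k\times C(L)$, and define
\[
\rho(v,r,\ell)=\sqrt{|v-x|^2+r^2},\qquad V_t=\rho^{-1}[0,t),\qquad K_s=\rho^{-1}[0,s].
\]
Let $\cR_{>s}$ be the category with $p$-simplices $\coprod_{s<t_0\leqslant\dots\leqslant t_p}A(\omega(V_{t_0},\dots,V_{t_p}))$.

Since $D\sm x\cong\rho^{-1}(1)\times\R$, the space $A(D\sm x)$ is an $A_\infty$-space acting on $A(D)$. The space $|\cR_{>0}|$ is the two-sided bar construction of this action against a point, in the model where the cuts carry real labels. We denote it by $A(D)\hq A(D\sm x)$.

\begin{prop}\label{prop:stalk}
We have $BA(\{x\})\simeq A(D)\hq A(D\sm x)$, and the restriction $BA(K_s)\to BA(\{x\})$ is an equivalence for every $s\geqslant0$.
\end{prop}
\begin{proof}
We first show that $|\cR_{>s}|\simeq BA(K_s)$. Map $\cR_{>s}$ to the category of cuts of $K_s$. The comma category over $(W,c)$ has as classifying space the fiber over $c$ of
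\[
\Big|[p]\mapsto\coprod_{t_0\leqslant\dots\leqslant t_p\in J}A\big(W\sm\rho^{-1}\{t_0,\dots,t_p\}\big)\Big|\longrightarrow A(W),
\]
where $J=\{t>s:V_t\subseteq W\}$. As $J$ is infinite, the sets $W\sm\rho^{-1}(t)$, $t\in J$, form a Weiss cover, and the map is an equivalence. Theorem A and Lemma \ref{lem:R} give the assertion. Note that it holds for every factorization algebra.

It remains to apply Theorem A to $\cR_{>s}\subseteq\cR_{>0}$. The comma category under an object $(V_u,b)$ with $u\leqslant s$ has $p$-simplices $\coprod A(\omega(V_{t_\bullet})\sm K_u)$. By Lemma \ref{lem:ext} we may replace $K_u$ here by $K_s$. We then have the category $\cR_{>s}$ for the factorization algebra $A'(U)=A(U\sm K_s)$. Its classifying space is $BA'(K_s)$, which is contractible by Lemma \ref{lem:cont} ii).
\end{proof}

Let $\BB A$ be the sheaf associated with the presheaf $U\mapsto BA(\ov U)$ on the open subsets of $M^+$.

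\begin{coro}\label{cor:BB}
The sheaf $\BB A$ is constructible, its stalk at $x$ is $A(D)\hq A(D\sm x)$, and $\Map_\ast(\BB A,F)\simeq\Map(A,\Gamma_cF)$ for every pointed sheaf $F$.
\end{coro}
\begin{proof}
Lemma \ref{lem:cont} gives $BA(K)\simeq\colim_{U\supseteq K}BA(\ov U)$, so $\BB A$ has stalks $BA(\{x\})$. Passage to closed sets by this colimit is left adjoint to passage to open sets by $\lim_{K\subseteq U}$, and on sheaves the two are inverse \cite[7.3.4.9]{HTT}. Hence $\Map_\ast(\BB A,F)\simeq\Map_\ast(BA,F)$, and Proposition \ref{prop:adj} gives the last assertion.

Let $x'$ be a point of the core lying in $K_s=K_s(x)$. Choose radii such that
\[
\{x'\}\subseteq K_s(x)\subseteq K_{s'}(x')\subseteq K_{s''}(x).
\]
By Proposition \ref{prop:stalk} and two-out-of-six, $BA(K_s)\to BA(\{x'\})$ is an equivalence. Thus, on the open ball $V_s\cap\R^k$, the constant sheaf with value $BA(K_s)$ maps to $\BB A$ by an equivalence on stalks. Sheaves on a manifold are hypercomplete, so this map is an equivalence.
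\end{proof}

\begin{thm}[Recognition Theorem on Stratified Spaces]\label{thm:strat}
The functor $\BB$, from constructible algebras on $M$ to pointed constructible sheaves, is left adjoint to $\Gamma_c$.
\begin{enumerate}[i)]
\item The unit $A\to\Gamma_c\BB A$ is an equivalence if and only if $A$ is grouplike. In that case $\int_UA\simeq\Gamma_c(U;\BB A)$ for every open $U$.
\item The counit $\BB\Gamma_cF\to F$ is an equivalence if and only if $F_x$ is $d(x)$-connective for every $x$.
\item For every $A$, the unit is the initial map from $A$ to a grouplike constructible algebra.
\end{enumerate}
Hence $\Gamma_c$ is an equivalence from the sheaves described in ii) to the grouplike $\E_M$-algebras.
\end{thm}
\begin{proof}
The adjunction follows from Corollary \ref{cor:BB} and the universal property of the left Kan extension.

i) The condition is necessary by (\ref{eq:costalk}). If $A$ is grouplike, Lemma \ref{lem:ext} and Proposition \ref{prop:MV} allow us to apply Theorem \ref{thm:main}. So $\BB A=BA$ is a soft sheaf, and the unit is an equivalence on all open sets.

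ii) Put $F'=\BB\Gamma_cF$. By i), this sheaf is soft and the counit induces an equivalence on $\Gamma_c(D;-)$ for all basics $D$. Let $x$ lie in the core of $D=\R^k\times C(L)$.

The complement of the core is $\R^{k+1}\times L$. For $j\leqslant k$, choose a sphere $S^j$ inside a closed ball $\beta\subset\R^{k+1}$. By softness and (R3), the map
\[
F'(L)\simeq F'(\beta\times L)\longrightarrow F'(S^j\times L)\simeq\Map(S^j,F'(L))
\]
is surjective. Thus $F'(L)$ is $(k+1)$-connective. The same argument in the core shows that $F'_x$ is $k$-connective. This proves necessity.

Conversely, assume that every $F_x$ is $d(x)$-connective. We argue by descending induction on $k=d(x)$. The counit is an equivalence off the core, so $F'(L)\simeq F(L)$. The fibers of $F'_x\to F'(L)$ and $F_x\to F(L)$ are then both $k$-connective. By (\ref{eq:costalk}) the map between them becomes an equivalence after applying $\Omega^k$, so it is an equivalence. As $F(L)$ is connected, $F_x'\simeq F_x$.

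iii) By i), the unit is an equivalence on every algebra of the form $\Gamma_cF$. So the adjunction is idempotent, and $\Gamma_c\BB$ is the reflection onto the essential image of $\Gamma_c$. That image consists of the grouplike algebras.
\end{proof}

Parts i) and ii) together also recover, for constructible sheaves on $M$, the nonabelian Poincar\'e duality of \cite{AFT2}, which we have not used.

\section{The Swiss-cheese operads}\label{sec:swiss}

In this section $\cO$ is one of the following 2-colored operads, with empty configurations allowed in both colors.
\begin{itemize}
\item The Swiss-cheese operad $\SC_n$, for $n\geqslant1$. Here $m=n-1$, $L$ is a point, and $M$ is the open unit half-ball, stratified by its boundary.
\item Idrissi's operad $\CD_{mn}$, for $1\leqslant m\leqslant n-2$. Here $L=S^{n-m-1}$, and $M$ is the open unit ball of $\R^n$, stratified by its intersection with $\R^m$.
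\end{itemize}
In both cases $M\cong\R^m\times C(L)$. Let $M^\circ$ be the top stratum. The little discs of color $\op$ are centered on $\R^m$, and those of color $\cl$ avoid it. The operations with output $\cl$ form the little discs operad $\E_n$. An algebra $(X,P)$, with $X$ of color $\cl$, is \emph{grouplike} if $\pi_0X$ is a group and, when $m\geqslant1$, so is $\pi_0P$.

\subsection{Comparison of operads}

\begin{lem}\label{lem:push}
The $\infty$-operad $\cO$ is the pushout of $\E_n\leftarrow\E_{M^\circ}\to\E_M$, where the left map is induced by $M^\circ\subset\R^n$. For $\cO=\SC_n$, the map $\E_M\to\cO$ is an equivalence.
\end{lem}
\begin{proof}
Let $\cO_{/\op}$ be the operad whose colors are the unary operations of $\cO$ with output $\op$. Viewing little discs as embeddings gives an essentially surjective map $\cO_{/\op}\to\E_M$. By (R2), evaluation at the centers identifies the operations $D_1,\dots,D_r\to D$ on either side with the fiber of $\Conf_{\sqcup D_i}(D)\to\prod\Conf_{D_i}(M)$. So this map is an equivalence. In the same way $\E_n\simeq\E_{\R^n}$.

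Now regard $\infty$-operads as dendroidal spaces \cite{CM}. A tree in $\cO_{/\op}$ is a tree in $\cO$ together with a unary operation from its root color to $\op$. The trees with root $\cl$ make up $\E_{M^\circ}$ inside $\E_M$, and $\E_n$ inside $\cO$. On the remaining components $\E_M\to\cO$ is an equivalence, because $\cO(\op;\op)\simeq\ast$. The square is thus a pushout on each tree. For $\SC_n$ we also have $\cO(\cl;\op)\simeq\ast$, which gives the last assertion.
\end{proof}

\subsection{Relative loop spaces}
Let $Y,Z$ be pointed spaces and let $\phi:Z\to\Map(L,Y)$ be a pointed map, the target being the space of unbased maps. Using the cylindrical coordinates $\R^m\times[0,\infty)\times L$, let $\Omega_\phi$ be the space of pairs of compactly supported maps
\[
\zeta:\R^m\to Z,\qquad\gamma:\R^m\times[0,\infty)\times L\to Y,\qquad\text{with }\gamma(v,0,\ell)=\phi(\zeta(v))(\ell).
\]
Then $\Omega_\phi\simeq\Omega^m\fib(\phi)$. We identify the domain with the unit ball or half-ball by radial rescaling. Inserting maps in little discs, and using the base point elsewhere, makes $(\Omega^nY,\Omega_\phi)$ an $\cO$-algebra.

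\begin{thm}\label{thm:swiss}
The functor $(Y,Z,\phi)\mapsto(\Omega^nY,\Omega_\phi)$ is an equivalence from the $\infty$-category of triples with $Y$ $n$-connective and $Z$ $m$-connective to that of grouplike $\cO$-algebras.
\end{thm}
\begin{proof}
By Lemma \ref{lem:push}, an $\cO$-algebra consists of constructible algebras on $M$ and on $\R^n$ with an equivalence between their restrictions to $M^\circ$. The functor $\Gamma_c$ commutes with restriction to open subsets, so we may apply Theorem \ref{thm:strat} to all three spaces. It follows that a grouplike $\cO$-algebra is the same as an $n$-connective space $Y$, a pointed constructible sheaf $F$ on $M$ with $m$-connective stalk at $0$, and an identification of $F|_{M^\circ}$ with the constant sheaf $Y$. The exit-path category of $M$ is $L$ with an initial object adjoined. By (R3), these data amount to a triple $(Y,Z,\phi)$ with $Z=F_0$.

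It remains to identify the functor. The sheaf $F$ of a triple has as sections the pairs $(\zeta,\gamma)$ defined over an open set, with no condition on supports. A section $s$ with compact support in $U$ gives a map $T_U\to F$, sending $C$ to $s|_C$ extended by the base point. This is natural in $U\in\cD$ and in the triple, and it is compatible with restriction to open subsets. On the basis of round discs it is an equivalence from $(\Omega^nY,\Omega_\phi)$ to $\Gamma_cF$. By (R1), the two functors agree.
\end{proof}

\begin{coro}[Swiss-cheese recognition principle]
For every $n\geqslant1$, the functor
\[
(Z\to Y)\longmapsto(\Omega^nY,\Omega^n(Y,Z))
\]
is an equivalence from pointed maps with $Y$ $n$-connective and $Z$ $(n-1)$-connective to grouplike $\SC_n$-algebras. An arbitrary $\SC_n$-algebra $A=(X,P)$ has as group completion the algebra of the map
\[
P\hq{\textstyle\int_{M\sm0}A}\ \longrightarrow\ X\hq{\textstyle\int_{\R^n\sm0}X}.
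\]
\end{coro}
\begin{proof}
Take $L$ to be a point in Theorem \ref{thm:swiss}. The second assertion follows from Theorem \ref{thm:strat} iii), Corollary \ref{cor:BB} and Lemma \ref{lem:push}.
\end{proof}

For $n=1$ the displayed map is $P\hq X\to BX$. Since $CP\hq X\simeq BX$, this recovers the theorem of \cite{HLS}, and shows that without the grouplike hypothesis their construction gives the group completion.

\subsection{Higher codimension}
For a pointed pair $Z\subseteq Y$, Idrissi \cite[\S2.2]{Idr} considers
\[
\Omega^{n,m}(Y,Z)=\{\gamma:D^n\to Y\ :\ \gamma(D^m)\subseteq Z,\ \gamma(\partial D^n)=\ast\}.
\]
He conjectures that, under conditions left unspecified, a $\CD_{mn}$-algebra is equivalent to some $(\Omega^nY,\Omega^{n,m}(Y,Z))$. This is the algebra of the composite $Z\to Y\to\Map(L,Y)$, where the second map is the inclusion of the constants. We can now give the exact conditions.

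\begin{coro}
A $\CD_{mn}$-algebra comes from a pair of spaces if and only if it is grouplike and its classifying map $\phi:Z\to\Map(L,Y)$ factors through the constants, up to pointed homotopy. If $X$ is a noncontractible $\E_n$-algebra, then the $\CD_{mn}$-algebra $(X,\ast)$ does not come from a pair.
\end{coro}
\begin{proof}
Sufficiency follows from Theorem \ref{thm:swiss}, after replacing $Z\to Y$ by an inclusion. For the converse, let $Z_0\subseteq Y_0$ be any pair. There is a fiber sequence
\[
\fib(Z_0\to Y_0)\longrightarrow\fib\big(Z_0\to\Map(L,Y_0)\big)\longrightarrow\fib\big(Y_0\to\Map(L,Y_0)\big)\simeq\Omega^{n-m}Y_0.
\]
Evaluation at a point of $L$ is a retraction of the first map. Looping $m$ times gives a natural equivalence
\[
\Omega^{n,m}(Y_0,Z_0)\simeq\Omega^nY_0\times\Omega^m\fib(Z_0\to Y_0).
\]
The algebra is therefore unchanged if we replace $Y_0$ by its $n$-connective cover $Y$, and $Z_0$ by the $m$-connective cover $Z$ of $Z_0\times_{Y_0}Y$. By Theorem \ref{thm:swiss}, its classifying map is then $Z\to Y\to\Map(L,Y)$.

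The splitting also shows that, for an algebra coming from a pair, the space of color $\cl$ is a factor of the space of color $\op$. This proves the last assertion.
\end{proof}

In particular, taking $X=\Omega^nS^N$ with $N$ large shows that no connectivity hypothesis suffices for the conjecture. Theorem \ref{thm:swiss} is the recognition principle that holds for all grouplike algebras.

\begin{thebibliography}{AFT17b}

\bibitem[AF15]{AF15} D.~Ayala and J.~Francis. Factorization homology of topological manifolds. {\em J. Topol.}, 8:1045--1084, 2015.

\bibitem[AF21]{AF21} D.~Ayala and J.~Francis. Zero-pointed manifolds. {\em J. Inst. Math. Jussieu}, 20:785--858, 2021.

\bibitem[AFT12]{AFT0} D.~Ayala, J.~Francis, and H.~L. Tanaka. Structured singular manifolds and factorization homology. arXiv:1206.5164, 2012.

\bibitem[AFT17a]{AFT1} D.~Ayala, J.~Francis, and H.~L. Tanaka. Local structures on stratified spaces. {\em Adv. Math.}, 307:903--1028, 2017.

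\bibitem[AFT17b]{AFT2} D.~Ayala, J.~Francis, and H.~L. Tanaka. Factorization homology of stratified spaces. {\em Selecta Math. (N.S.)}, 23:293--362, 2017.

\bibitem[BV73]{BV} J.~M. Boardman and R.~M. Vogt. {\em Homotopy invariant algebraic structures on topological spaces}. Lecture Notes in Math. 347, Springer, 1973.

\bibitem[CM13]{CM} D.-C. Cisinski and I.~Moerdijk. Dendroidal Segal spaces and $\infty$-operads. {\em J. Topol.}, 6:675--704, 2013.

\bibitem[C\v S25]{CS} V.~Carmona and A.~\v Svraka. Additivity of constructible factorization algebras over manifolds with corners. arXiv:2510.26504, 2025.

\bibitem[GRW10]{GRW} S.~Galatius and O.~Randal-Williams. Monoids of moduli spaces of manifolds. {\em Geom. Topol.}, 14:1243--1302, 2010.

\bibitem[HLS13]{HLS} E.~Hoefel, M.~Livernet, and J.~Stasheff. $A_\infty$-actions and recognition of relative loop spaces. arXiv:1312.7155, 2013.

\bibitem[Idr18]{Idr} N.~Idrissi. Formality of a higher-codimensional Swiss-Cheese operad. arXiv:1809.07667, 2018.

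\bibitem[KSW24]{KSW} E.~Karlsson, C.~I. Scheimbauer, and T.~Walde. Assembly of constructible factorization algebras. arXiv:2403.19472, 2024.

\bibitem[Lur09]{HTT} J.~Lurie. {\em Higher topos theory}. Ann. of Math. Studies 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie. {\em Higher algebra}. Version of September 2017.

\bibitem[Mat14]{Mat} T.~Matsuoka. Koszul duality for locally constant factorization algebras. arXiv:1409.6945, 2014.

\bibitem[May72]{May} J.~P. May. {\em The geometry of iterated loop spaces}. Lecture Notes in Math. 271, Springer, 1972.

\bibitem[McD75]{McD} D.~McDuff. Configuration spaces of positive and negative particles. {\em Topology}, 14:91--107, 1975.

\bibitem[Sal01]{Sal} P.~Salvatore. Configuration spaces with summable labels. In {\em Cohomological methods in homotopy theory}, Progr. Math. 196, 375--395. Birkh\"auser, 2001.

\bibitem[Seg73]{Seg} G.~Segal. Configuration-spaces and iterated loop-spaces. {\em Invent. Math.}, 21:213--221, 1973.

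\bibitem[Sta63]{Sta} J.~Stasheff. Homotopy associativity of $H$-spaces. I, II. {\em Trans. Amer. Math. Soc.}, 108:275--312, 1963.

\bibitem[Vie18]{Vie} R.~V. Vieira. Relative recognition principle. arXiv:1802.01530, 2018.

\bibitem[Vor99]{Vor} A.~A. Voronov. The Swiss-cheese operad. {\em Contemp. Math.}, 239:365--373, 1999.

\end{thebibliography}

\end{document}
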